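\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\RR}{\mathbb{R}}

\title{On stars, Steiner stars and sums of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G(d,n)$ be the largest sum of pairwise distances among $n$ points on the unit sphere in $\RR^d$. The problem of finding it goes back to L.~Fejes T\'oth (1956). We solve this problem in every dimension for all $d<n\le 2d$: the unique optimum consists of $n-d$ mutually orthogonal regular simplices whose sizes differ by at most one. For even $n$ between $2d$ and $(2+c)d$, where $c>0$ is an absolute constant, we show that every optimum is centrally symmetric. This determines $G(d,2d+2)$ for all large $d$, and $G(d,2r)$ whenever $r$ is in this range and there is an equiangular tight frame of $r$ vectors in $\RR^d$.

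Let $\rho_d(n)$ be the worst ratio between the minimum star and the minimum Steiner star of $n$ points in $\RR^d$. In both ranges (for $n\ge5$) we prove that $\rho_d(n)\le 2G(d,n)/n^2$, with equality for several infinite families. Thus we obtain exact star Steiner ratios in every dimension $d\ge3$.
\end{abstract}

\section{Introduction}

A \emph{star} of a finite point set joins one of its points to all the others by segments. In a \emph{Steiner star} the center may be anywhere, and the best position is the \emph{Weber point}. Write $\min S$ and $SS^*$ for the two minimum lengths, and $\rho_d(n)$ for the supremum of $\min S/SS^*$ over $n$ points in $\RR^d$. Fekete and Meijer~\cite{FM} proved that $\rho_d(n)\le\sqrt2$. Dumitrescu, T\'oth and Xu~\cite{DTX} lowered this bound by projecting the points to a sphere around the Weber point and averaging the stars. This brings in
$$G(d,n)=\max\Big\{\sum_{i<j}|x_i-x_j| \ :\ x_1,\dots,x_n\in\RR^d,\ |x_i|=1\Big\}.$$
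Their conjectured value of $\rho_2(n)$ is exactly $2G(2,n)/n^2$. In higher dimensions two obstacles remain: the projection loses a constant factor, and $G(d,n)$ is unknown.

Fejes T\'oth~\cite{FT} determined $G(d,n)$ for $d=2$ and for $n=d+1$. By Stolarsky's invariance principle~\cite{St}, the maximizers are also the sets of least quadratic cap discrepancy. Linear programming identifies them for the universally optimal configurations~\cite{CK}. For $d\ge3$ the infinite families among these are the simplices, the cross-polytopes ($n=2d$), and one family in special dimensions. Otherwise it gives estimates~\cite{BBS}. The case $(d,n)=(3,5)$ was settled with a computer by Hou and Shao~\cite{HS}; see~\cite{KLT} for recent work on eight points. For the logarithmic energy, Dragnev and Musin~\cite{DM} proved that two orthogonal simplices are optimal when $n=d+2$. For the harmonic energy, Ballinger et al.~\cite{BB} conjectured from experiments that a simplex together with its antipode is optimal when $n=2d+2$ and $d\ge6$.

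Here we remove both obstacles for all $n\le 2d$, and for even $n$ somewhat beyond. Table~\ref{tab} lists the outcome. We do not treat odd $n>2d$, or fixed $d$ with $n\to\infty$, and we have not computed the constant $\varepsilon_0$ in the table.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Number of points & Maximizer for $G(d,n)$ & $\rho_d(n)$, $n\ge5$\\ \hline
$d+2\le n<2d$ & orthogonal simplices $\dagger$ & $\le 2G/n^2$ $\dagger$\\ \hline
$n=km\le2d$, $k=n-d$ & $k$ equal orthogonal simplices & $\sqrt2\big(1-\frac{m-\sqrt{m(m-1)}}{n}\big)$ $\dagger$\\ \hline
$n=2d+2$, $d$ large & simplex and its antipode $\dagger$ & $=2G/n^2$ $\dagger$\\ \hline
even, $2d<n\le 2(1+\varepsilon_0)d$ & centrally symmetric $\dagger$ & $\le 2G/n^2$ $\dagger$\\ \hline
\end{tabular}
\caption{\small Results marked $\dagger$ are new, except for $G(3,5)$.}\label{tab}
\end{table}

For $n\le2d$ we test each row of the Gram matrix against the projection onto its kernel. This device is due to Glazyrin and Park~\cite{GP}, and a related duality is used by Bukh and Cox~\cite{BC}. The main additional work is to exploit that the sizes of the simplices are integers. For $n>2d$ we show that the points come in nearly antipodal pairs, and then that straightening the pairs pays. The numerical steps are evaluations of explicit functions of one variable, and decimals in equations are rounded.

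\section{Stars and sums of distances}

For unit vectors $X=(x_1,\dots,x_n)$ put $u_{ij}=-x_i\cdot x_j$, and let
$$F(u)=(\sqrt{1+u}-1)^2,\qquad E(X)=\sum_{i\ne j}F(u_{ij}).$$
Since $|x_i-x_j|=(2+u_{ij}-F(u_{ij}))/\sqrt2$, we have
\begin{equation}\label{sum}
\sum_{i<j}|x_i-x_j|=\frac{1}{2\sqrt2}\Big(2n^2-n-\Big|\sum_i x_i\Big|^2-E(X)\Big).
\end{equation}
For $w<1$,
\begin{equation}\label{dual}
F(u)-\Big(wu-\frac{w^2}{1-w}\Big)=(1-w)\Big(\sqrt{1+u}-\frac1{1-w}\Big)^2 .
\end{equation}
For $\omega>0$ define
$$F_\omega(u)=\max_{-\omega\le w<1}\Big(wu-\frac{w^2}{1-w}\Big)\le F(u).$$
This function equals $F$ for $u\ge(1+\omega)^{-2}-1$, and is affine below that point. Define $E_\omega$ with $F_\omega$ in place of $F$. Let $G_\omega(d,n)\ge G(d,n)$ be the maximum of the right side of \eqref{sum} with $E_\omega$ in place of $E$.

\begin{lemma}\label{star}
Let $\gamma=2G_\omega(d,n)/n^2$ and $\zeta=1/(\sqrt2(1+\omega))$. If $\zeta+1/\zeta\le2\gamma$, then $\rho_d(n)\le\gamma$.
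\end{lemma}
\begin{proof}
Put the Weber point at the origin. If it belongs to the set, the ratio is $1\le\gamma$. Otherwise write the points as $r_ix_i$ with $r_i>0$ and $|x_i|=1$, and let $\tau_{ij}=(r_i-r_j)^2/(r_ir_j)$. Averaging the stars with weights $1/r_i$ gives
$$\min S\cdot\sum_i\frac1{r_i}\le\sum_{i<j}\sqrt{(4+\tau_{ij})(\tau_{ij}+2+2u_{ij})},\qquad
SS^*\cdot\sum_i\frac1{r_i}=n^2+\sum_{i<j}\tau_{ij}.$$
Fix a pair, let $w$ attain the maximum in $F_\omega(u)$, and put $z=1/(\sqrt2(1-w))$. Then $z\in[\zeta,1]$, so $z+1/z\le2\gamma$. The corresponding square root is at most
$$\frac z2(4+\tau)+\frac{\tau+2+2u}{2z}\le\gamma\tau+\sqrt2\,(2+u-F_\omega(u)).$$
The sum over all pairs is at most $\gamma\sum\tau_{ij}+2G_\omega(d,n)=\gamma(\sum\tau_{ij}+n^2)$.
\end{proof}

In the other direction, suppose a maximizer for $G(d,n)$ has $\sum x_i=0$ and all its stars have the same length. Its Weber point is then the origin, so
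\begin{equation}\label{low}
\rho_d(n)\ge2G(d,n)/n^2.
\end{equation}

\section{At most $2d$ points}

\begin{theorem}\label{T1}
Let $d<n\le2d$ and $k=n-d$. Write $n=n_1+\dots+n_k$ with integers that differ by at most one. Then
$$G(d,n)=\frac1{\sqrt2}\Big(n^2-\sum_{c=1}^k n_c\big(n_c-\sqrt{n_c(n_c-1)}\big)\Big).$$
The maximum is attained only by $k$ regular simplices with $n_1,\dots,n_k$ vertices, centered at the origin and spanning mutually orthogonal subspaces.
\end{theorem}

Take $\omega=\sqrt2-1$. The stated configuration has centroid zero and no positive inner product between distinct points. So it is enough to prove that it is the unique minimizer of $E_\omega$. This also gives $G=G_\omega$.

Our setup is as follows. Let $m=\lfloor n/k\rfloor\ge2$, $a=1/(m+1)$ and $b=1/m$. The function
$$\psi(p)=\frac{1-\sqrt{1-p}}{1+\sqrt{1-p}}=\frac p4+\frac{p^2}8+\cdots$$
has positive Taylor coefficients, and a regular simplex with $r$ vertices contributes $r\psi(1/r)$ to $E$. Let $\ell$ be the affine function that agrees with $\psi$ at $a$ and $b$.

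Given $X$, let $P$ be the orthogonal projection of $\RR^n$ onto a $k$-dimensional subspace of the kernel of its Gram matrix. Put $p_i=P_{ii}$. Then
\begin{equation}\label{P}
\sum_i p_i=k,\qquad \sum_{j\ne i}u_{ij}P_{ij}=p_i,\qquad \sum_{j\ne i}P_{ij}^2=p_i(1-p_i),\qquad P_{ij}^2\le p_ip_j .
\end{equation}
In particular $p_i<1$ and $|P_{ij}|\le1/2$ for $i\ne j$. The number $\sum\ell(p_i)$ depends only on $n$ and $k$, and is the value of $E$ at the stated configuration. We must therefore show that $\sum_i\Delta_i\ge0$, where
$$\Delta_i=\sum_{j\ne i}F_\omega(u_{ij})-\ell(p_i).$$
If $0<\lambda<1$ and $\lambda|P_{ij}|<\omega$ for all $j\ne i$, then the choice $w=\lambda P_{ij}$ gives
\begin{equation}\label{row}
\Delta_i\ge\lambda p_i-\sum_{j\ne i}\frac{\lambda^2P_{ij}^2}{1-\lambda P_{ij}}-\ell(p_i).
\end{equation}
Put $\lambda(p)=1/(1+\sqrt{1-p})$. In each of the two cases below, equality will force $P$ to be block diagonal, with blocks of size $r\in\{m,m+1\}$ whose entries are all $1/r$, and whose rows use $\lambda=\lambda(1/r)$. By \eqref{dual}, equality in \eqref{row} then gives $u_{ij}=1/(r-1)$ within such a block and $u_{ij}=0$ between blocks. This proves uniqueness.

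\subsection*{The case $m\ge3$}

\begin{lemma}\label{yz}
For $y,z>0$ and $0\le c\le1$,
$$2(1-y)^2+y(y+z-2c\sqrt{yz})\ge\min(z,1)(1-c^2).$$
\end{lemma}
\begin{proof}
For $y\ge1$ use $y+z-2c\sqrt{yz}\ge(1-c^2)z$. For $y<1$ the left side increases with $z\ge1$, so assume $z\le1$. The difference of the two sides is then $(c\sqrt z-y^{3/2})^2+(1-y)((1-y)^2+1-z)$.
\end{proof}

In row $i$ use $\lambda_i=\lambda(\max(p_i,a))$. This is allowed. If $p_i<a$ then $\lambda_i|P_{ij}|<0.3$, and otherwise $\lambda_i|P_{ij}|\le x\sqrt{1-x}<0.39$ with $x=\sqrt{1-p_i}$. Let
$$\Psi(p)=\frac{\lambda(1-\lambda)p}{1-\lambda p}\quad\text{with }\lambda=\lambda(\max(p,a)),\qquad g=\Psi-\ell,\qquad\kappa=\lambda(a)^3>\frac18 .$$
The maximum of this fraction over $\lambda$ is $\psi(p)$, attained at $\lambda(p)$. Hence $\Psi=\psi$ on $[a,1)$, the function $\Psi$ is $C^1$, and $\Psi''$ is positive and nondecreasing. In particular $g$ is strictly convex, with zeros $a$ and $b$.

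Replace $P_{ij}$ by $|P_{ij}|$ in \eqref{row} and use \eqref{P}. This gives
$$\Delta_i\ge g(p_i)+\sum_{j}\frac{\lambda_i^3\,P_{ij}^2\,(p_i-|P_{ij}|)}{(1-\lambda_ip_i)(1-\lambda_i|P_{ij}|)} .$$
The factor multiplying $P_{ij}^2(p_i-|P_{ij}|)$ is at least $\kappa$ and increases with $p_i$. The larger of $p_i,p_j$ is at least $|P_{ij}|$, and $p_i+p_j\ge2|P_{ij}|$. Therefore
$$\sum_i\Delta_i\ge\sum_ig(p_i)+\frac\kappa2\sum_{i,j}P_{ij}^2(p_i+p_j-2|P_{ij}|).$$
Indices with $p_i=0$ contribute $g(0)>0$, and we discard them. For the others let $c_{ij}=|P_{ij}|/\sqrt{p_ip_j}$, so that $\sum_jp_jc_{ij}^2=1$. The right side equals $\sum_ip_iT_i$, where
$$T_i=\sum_jc_{ij}^2\Big(g(p_j)+\frac\kappa2\,p_j\big(p_i+p_j-2c_{ij}\sqrt{p_ip_j}\big)\Big).$$

Fix $i$, and put $N=\sum_jc_{ij}^2$ and $p=1/N$. The mean of the $p_j$ with weights $c_{ij}^2$ is $p$. If $p\notin(a,b)$, Jensen's inequality gives $T_i\ge Ng(p)\ge0$. Equality requires $p\in\{a,b\}$, together with $p_j=p$ and $c_{ij}=1$ whenever $c_{ij}\ne0$.

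It remains to show that $T_i>0$ when $N=m+\theta$ with $0<\theta<1$. Let $t=\theta(1-\theta)$ and $z=p_i/p$. Since $\Psi''$ is nondecreasing, the second divided differences satisfy
$$\Psi[p_j,p,p]\ge\Psi[0,a,a]=\kappa/\sqrt{1-a}>\kappa .$$
Thus $g(p_j)\ge g(p)+g'(p)(p_j-p)+\kappa(p_j-p)^2$, and the linear terms cancel in $T_i$. Keep the term $j=i$, and apply Lemma~\ref{yz} with $y=p_j/p$ to the others:
$$T_i\ge Ng(p)+\kappa p^2\Big((1-z)^2+\frac{\min(z,1)}2\sum_jc_{ij}^2(1-c_{ij}^2)\Big).$$
The function $\{x\}(1-\{x\})$ of the fractional part is subadditive, so the last sum is at least $t$. Minimizing over $z$, and using $g(p)=(p-a)(p-b)\psi[a,b,p]$, we get
$$T_i\ge p^2t\Big(\kappa\Big(\frac12-\frac t{16}\Big)-\frac{N\psi[a,b,1/N]}{m(m+1)}\Big).$$

For $m\ge4$ the subtracted term is at most $\psi''(1/4)/8<0.054$, and the first term exceeds $31/512>0.06$. For $m=3$ we have $\kappa>0.1539$. The function $N\psi[a,b,1/N]$ is convex in $N$, with values $0.73757$ at $N=3$ and $0.91535$ at $N=4$. Since $t\le1-\theta$, it is at most
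$$0.916-0.17(1-\theta)<0.923-0.116\,t<12\kappa\Big(\frac12-\frac t{16}\Big).$$
So $T_i>0$ in all cases. If $\sum\Delta_i=0$, then no index was discarded, every $T_i$ vanishes, and $P_{ij}=|P_{ij}|$. Hence $P$ has the required block form. \qed

\subsection*{The case $m=2$}

Now $\ell(p)=\alpha p-\beta$, where
$$\alpha=12(\sqrt6-\sqrt2-1)=0.423314,\qquad \beta=6\sqrt6-4\sqrt2-9=0.040084 .$$
Let $h=1/\sqrt{12}$, and join $i\ne j$ by an edge of \emph{weight} $P_{ij}$ if $P_{ij}>h$. By \eqref{P} all degrees are at most two, and an edge at a vertex of degree two has weight less than $1/\sqrt6$. There is no $4$-cycle. Indeed, if $x$ and $y$ indicate its two color classes, then
$$16h<4x^TPy\le|x+y|^2=4,$$
which is false.

We use one value $\lambda<0.6$ in all rows of a component. Put
$$\mu=\frac{\lambda^2}{1-\lambda h},\qquad q(p)=\mu p^2-(\mu+\alpha-\lambda)p+\beta,\qquad\chi(w)=\frac{\lambda\mu\,w^2(w-h)}{1-\lambda w}.$$
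Then \eqref{row} reads
$$\Delta_i\ge q(p_i)-\sum_{j\ne i}\chi(P_{ij}),$$
and $\chi(P_{ij})\le0$ for non-edges. We show that $\sum\Delta_i\ge0$ over every component.

\medskip\noindent\emph{Isolated vertices and single edges.}
Take $\lambda=2-\sqrt2$. The minimum of $q$ exceeds $0.002$ and is attained at $0.3033$. This handles isolated vertices. It also handles edges of weight $w\le0.304$, for which $\chi(w)<0.0005$. For $w>0.304$, the inequality $p_i+p_j\ge2w$ gives $q(p_i)+q(p_j)\ge2q(w)$. Moreover
$$(1-\lambda w)(q(w)-\chi(w))=(\tfrac12-w)(0.48384w^2-0.38764w+0.08017),$$
and the quadratic factor has negative discriminant. Equality holds only if $w=p_i=p_j=1/2$.

\medskip\noindent\emph{Triangles.}
Take $\lambda=3-\sqrt6$. Write the diagonal entries as $1/3+\xi_l$ and the weights of the opposite edges as $1/3+y_l$, for $l=1,2,3$. Let $A=\sum\xi_l$ and $B=\sum y_l$. We have $y_l>-0.045$. From $0\preceq P\preceq I$ we get $A-\xi_l-2y_l\ge0$ and $A+2B\le0$. Hence $B\le0$ and $0\le A-B\le3|B|$.

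Here $\mu=0.36032$, $q(1/3)=2\chi(1/3)$, $q'(1/3)=0.00709$ and $\chi'(1/3)=0.03504$. Also $\chi[1/3,1/3,w]<0.227$ for $w\le1/\sqrt6$. Thus
$$\sum\Delta_i\ge0.36\sum\xi_l^2+0.007(A-B)+0.062|B|-0.454\sum y_l^2 .$$
Expand $\sum(A-\xi_l-2y_l)(y_l+0.045)\ge0$ and use $-\xi y\le0.2y^2+1.25\xi^2$. The result is
$$1.8\sum y_l^2\le0.09(A-B)+AB+1.25\sum\xi_l^2 .$$
Consequently
$$\sum\Delta_i\ge0.04\sum\xi_l^2+0.062|B|-0.016(A-B)-0.253AB\ge0.04\sum\xi_l^2+0.01|B| .$$
For the last step, if $A\ge0$ use $AB\le0$. If $A<0$ use $A-B\le|B|$ and $AB\le0.135|B|$. Equality holds only if all nine entries are $1/3$.

\medskip\noindent\emph{All other components.}
We show that here the sum is positive. All weights lie in $(h,1/\sqrt6)$. Take $\lambda=0.57$. Then $\mu=0.388890$ and $q(p)=\mu(p-0.311404)^2+0.002373$, and $0.33<\chi''<0.67$ on this interval. For a weight $w$ let $t=t(w)=(w-1/3)_+$. Give vertex $i$ the charge
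$$L_i=q(p_i)-\sum\big(\chi(w)+t(w)(p_i-w)\big),$$
where the sum runs over the weights of its edges. Since $p_i+p_j\ge2P_{ij}$, the sum of the $\Delta_i$ is at least the sum of the $L_i$ plus a \emph{credit} of $-2\chi(P_{jl})\ge0$ for each non-adjacent pair $\{j,l\}$ in the component.

Suppose $i$ has degree one, and write $p=p_i$. Then $L_i=\mu(p-\bar p)^2+\sigma(w)$, where $\bar p=0.311404+t/(2\mu)<0.42$ and
$$\sigma(w)=0.002373+t(w-0.311404)-\frac{t^2}{4\mu}-\chi(w).$$
The function $\sigma$ decreases on $[h,1/3]$. It is convex on $[1/3,1/\sqrt6]$, with value $0.00026$ and slope $-0.005$ at the right end. Therefore
\begin{equation}\label{deg1}
L_i>0.0002+0.38(p-0.42)_+^2 .
\end{equation}

Suppose $i$ has degree two, with weights $w_1,w_2$. Let $\nu=p(1-p)-w_1^2-w_2^2\ge0$, $\mu'=\mu+1/20$ and $t_j=t(w_j)$. Completing the square gives
$$L_i=\frac\nu{20}+\mu'(p-\bar p)^2-\frac{t_1t_2}{2\mu'}+\phi(w_1)+\phi(w_2)-0.008552,$$
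where now $\bar p=0.332890+(t_1+t_2)/(2\mu')$ and
$$\phi(w)=\frac{w^2}{20}-\chi(w)+t(w-0.332890)-\frac{t^2}{4\mu'} .$$
The function $\phi$ is concave on $[h,1/3]$, with $\phi(h)=1/240$ and $\phi(1/3)>0.004197$. To the right of $1/3$ it has initial slope greater than $-0.0058$, and $\phi''>0.29$. Hence $\phi>0.004138$ throughout.

If $t_1t_2=0$, then $\bar p<0.42$. Otherwise $T=t_1+t_2\le1/\sqrt2-2/3$, so $0.42-\bar p\ge T$. In this case
$$\frac29+\frac{2T}3\le p(1-p)\le\frac29+\frac13\Big(p-\frac13\Big),$$
which gives $p-\bar p\ge0.86T$. As $t_1t_2/(2\mu')\le0.285T^2$, the square absorbs this term. In both cases, with $\delta=0.00028$,
\begin{equation}\label{deg2}
L_i>\frac\nu{20}+0.43(p-0.42)_+^2-\delta .
\end{equation}

Consider a vertex $i$ with $L_i\le0$. It has two neighbors $j,l$, and they are not adjacent. By \eqref{deg2}, $\nu<0.0056$ and $p<0.446$. Also $p>0.21$, because $p(1-p)>2h^2$, and $(w_1-w_2)^2<0.0144$. The Cauchy--Schwarz inequality for the form $P$ now yields
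$$p_j+p_l+2P_{jl}\ge\frac{(w_1+w_2)^2}p\ge2(1-p)-\frac{0.0256}p>1.05 .$$
We send charge $\delta$ to $i$ as follows.
\begin{itemize}
\item If $0.055\le P_{jl}\le0.26$, the credit of $\{j,l\}$ exceeds $\delta$ and pays. No other vertex claims it, since there is no $4$-cycle.
\item If $P_{jl}>0.26$, each of $j,l$ pays $\delta/2$. A payer of degree one has charge above $\delta/2$, by \eqref{deg1}. A payer of degree two has $\nu>0.26^2$, hence charge above $2\delta$.
\item If $P_{jl}<0.055$, one of $p_j,p_l$ exceeds $0.47$. That vertex has charge above $2\delta$, by \eqref{deg1} or \eqref{deg2}, and pays $\delta$.
\end{itemize}
Vertices pay only to their neighbors, so afterwards every vertex has positive charge. This completes the proof of Theorem~\ref{T1}. \qed

\medskip
For $\omega=\sqrt2-1$, Lemma~\ref{star} requires $2G/n^2\ge5/4$. By Theorem~\ref{T1} this holds when $n\ge5$. Together with \eqref{low} we obtain:

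\begin{corollary}\label{C1}
If $d<n\le2d$ and $n\ge5$, then $\rho_d(n)\le2G(d,n)/n^2$. If $m=n/(n-d)$ is an integer, then
$$\rho_d(n)=\sqrt2\Big(1-\frac{m-\sqrt{m(m-1)}}n\Big).$$
In particular $\rho_d(2d)=\sqrt2-(\sqrt2-1)/d$ for all $d\ge3$.
\end{corollary}

\section{More than $2d$ points}

Let $r>d$ and $t_0=\sqrt{(r-d)/(d(r-1))}$. By Welch's inequality~\cite{W}, the mean of $(a_I\cdot a_J)^2$ over distinct members of a family of $r$ unit vectors in $\RR^d$ is at least $t_0^2$. The family is an \emph{equiangular tight frame} if $|a_I\cdot a_J|=t_0$ for all $I\ne J$. Put
$$W=2r+r(r-1)\big(\sqrt{2+2t_0}+\sqrt{2-2t_0}\big).$$

\begin{theorem}\label{T2}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $r=(1+\varepsilon)d$ be an integer, with $0<\varepsilon\le\varepsilon_0$. Then every maximizer for $G(d,2r)$ consists of $r$ antipodal pairs, and
$$W-O(\varepsilon^2)\le G(d,2r)\le W .$$
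The value $W$ is attained exactly by the sets $\{\pm a_I\}$ in which the $a_I$ form an equiangular tight frame.
\end{theorem}

All implied constants are absolute, and $n=2r$. Take $\omega=2/3$. The function $f(u)=F(u)/u^2=(1+\sqrt{1+u})^{-2}$ is convex and decreasing. For $|u|\le1$ and $0\le v\le1$,
\begin{equation}\label{tan}
F_\omega(u)\ge u^2\big(f(v)+f'(v)(u-v)\big).
\end{equation}
For $u\ge-0.64$ this is convexity. On $[-1,-0.64]$ the right side is at most its value for $v=0$, which is the convex function $u^2/4-u^3/8$. There $F_\omega$ is affine and is the larger of the two at both ends.

\begin{lemma}\label{pair}
Let $a,b$ be orthonormal and $0\le s\le1/3$. Let $u_1,u_2$ be the inner products of a unit vector with $\pm\sqrt{1-s^2}\,a+sb$. Put $\delta(s)=3s/(8+19s)<1/14$. Then
$$u_1^3+u_2^3\le\frac{3s}{1+s}(u_1^2+u_2^2),\qquad F_\omega(u_1)+F_\omega(u_2)\ge\Big(\frac12-\delta(s)\Big)^2(u_1^2+u_2^2).$$
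\end{lemma}
\begin{proof}
The case $s=0$ of the first claim is clear. Otherwise write $u_{1,2}=p\pm q$, so that $p^2/s^2+q^2/(1-s^2)\le1$. The first claim says that $p(p^2+3q^2)\le\frac{3s}{1+s}(p^2+q^2)$, which is clear for $p\le s/(1+s)$. If $p=s(1+y)/(1+s)$ with $0<y\le s$, it says that $3yq^2\le(2-y)p^2$. Indeed,
$$3y\frac{q^2}{p^2}\le\frac{3y(s-y)(1-s^2)(2+s)}{s^2}\le\frac34(1-s^2)(2+s)<\frac53\le2-y .$$
Now apply \eqref{tan} with $v=3s/(1+s)\le3/4$. Since $\sqrt{1+v}\ge1+0.43v$,
$$\frac12-\sqrt{f(v)}=\frac v{2(1+\sqrt{1+v})^2}\le\frac v{8+11v/3}=\delta(s).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: grouping the points.}
Given $X$, choose a maximal matching among the pairs with $u_{ij}>7/9$. A matched pair $I$ has the form $\pm\sqrt{1-s_I^2}\,a_I+s_Ib_I$, with $a_I,b_I$ orthonormal and $0\le s_I<1/3$. Call it \emph{narrow} if $s_I\le s_0$, and \emph{wide} otherwise. Here $s_0$ is a small absolute constant, and $\varepsilon_0$ will be much smaller than $s_0$. The $n_0$ unmatched points are \emph{singles}. A \emph{group} is a pair or a single.

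For distinct groups let $Q_{IJ}$ and $E_{IJ}$ be the sums of $u_{ij}^2$ and of $F_\omega(u_{ij})$ over $i\in I$, $j\in J$. For a pair $I$ let $H_{IJ}=2s_I^2\sum_{j\in J}(b_I\cdot x_j)^2$. Let $Q_I$ and $H_I$ be the sums of $Q_{IJ}$ and $H_{IJ}$ over $J\ne I$.

By \eqref{tan} and Lemma~\ref{pair}, we have $E_{IJ}\ge\frac9{49}Q_{IJ}$ if $I$ is a single. If $I$ is a pair, we have both $E_{IJ}\ge(\frac12-\delta(s_I))^2Q_{IJ}$ and $E_{IJ}\ge(\frac14-s_I)Q_{IJ}$.

For two pairs there is a further estimate. Their four entries are
\begin{equation}\label{four}
u_{\sigma\tau}=\sigma\tau q_0+\sigma q_1+\tau q_2+q_3\qquad(\sigma,\tau=\pm1),
\end{equation}
where, with $c_I=\sqrt{1-s_I^2}$,
$$-(q_0,q_1,q_2,q_3)=(c_Ic_J\,a_I\cdot a_J,\ c_Is_J\,a_I\cdot b_J,\ s_Ic_J\,b_I\cdot a_J,\ s_Is_J\,b_I\cdot b_J).$$
Then $Q_{IJ}=4\sum q_l^2$ and $H_{IJ}=4(q_2^2+q_3^2)$. Moreover
$$\frac18\sum u_{\sigma\tau}^3\le\frac38|q_3|Q_{IJ}+3|q_0q_1q_2|,\qquad 3|q_0q_1q_2|\le0.4q_2^2+5.625s_J^2q_0^2 .$$
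So \eqref{tan} with $v=0$ gives
$$E_{IJ}\ge\Big(\frac14-2s_I^2-2s_J^2\Big)Q_{IJ}-\frac{H_{IJ}}{10}.$$

Thus for narrow $I$ we have $E_{IJ}\ge(\frac14-l)Q_{IJ}-H_{IJ}/10$, with a loss $l$ that depends on $J$:
\begin{itemize}
\item $l=2s_I^2+2s_J^2$ if $J$ is narrow;
\item $l=2\sqrt{s_0}\,s_J\ge\min(4s_J^2,s_0)$ if $J$ is wide;
\item $l=s_0$ if $J$ is a single.
\end{itemize}
Since $Q_{IJ}=Q_{JI}$, we may charge to $J$ every part of the loss except $2s_I^2$. We obtain
\begin{equation}\label{groups}
E_\omega(X)\ge\sum_{\rm pairs}2F(1-2s_I^2)+\sum_I\gamma_IQ_I-\frac1{10}\sum_{\rm narrow}H_I ,
\end{equation}
where $\gamma_I$ is $\frac9{49}-s_0$ for a single, $(\frac12-\delta(s_I))^2-2\sqrt{s_0}\,s_I$ for a wide pair, and $\frac14-4s_I^2$ for a narrow pair.

\medskip\noindent\emph{Step 2: using the dimension.}
Let $M=\sum x_ix_i^T$, with pseudoinverse $M^+$. Form a system of vectors $v$ with multipliers $\vartheta_v$, writing $s=s_I$:
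\begin{itemize}
\item a single gives its point, with $\vartheta=\frac37-2s_0$;
\item a wide pair gives its two points, each with $\vartheta=\frac12-\delta(s)-3\sqrt{s_0}\,s$;
\item a narrow pair gives $\sqrt2\,c_Ia_I$ with $\vartheta=\frac12-5s^2$, and $\sqrt2\,s\,b_I$ with $\vartheta=\frac38$.
\end{itemize}
Then $\sum vv^T=M$, so $\sum v^TM^+v=\operatorname{rank}M$. Expanding squares gives
\begin{equation}\label{dim}
(1+\varepsilon)^2d=R+\sum_v\big(2(1+\varepsilon)\vartheta_v|v|^2-\vartheta_v^2\,v^TMv\big),
\end{equation}
where
$$R=(1+\varepsilon)^2(d-\operatorname{rank}M)+\sum_v\big|(1+\varepsilon-\vartheta_vM)(M^+)^{1/2}v\big|^2\ge0 .$$

Add \eqref{groups} and \eqref{dim}. For small $s_0$ we have $\vartheta^2\le\gamma_I$ in all cases, and also $(3/8)^2\le\gamma_I-1/10$ for narrow pairs. So the terms involving two different groups have a nonnegative sum. We compare the remaining terms with $C=F(1)+\frac12+\varepsilon$ per point.

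A single contributes $2(1+\varepsilon)\vartheta-\vartheta^2$. This is at least $C+0.001$, because $33/49-F(1)-1/2>0.0018$.

For a narrow pair use $F(1-2s^2)\ge F(1)-(2-\sqrt2)s^2$. Its contribution is at least
$$2C+\Big(\frac32-2(2-\sqrt2)-O(s^2+\varepsilon)\Big)s^2\ge2C+0.3s^2 .$$

Each point of a wide pair contributes $C+\Sigma(s,y)-2\varepsilon y$, where $y=\frac12-\vartheta$ and
$$\Sigma(s,y)=F(1-2s^2)-F(1)-2y^2+(1-2y)^2s^2(1-s^2).$$
On $[0,1/3]$ we have $(8+13s)^2-18\ge0.65(8+19s)^2$ and $18s^2\le0.01(8+19s)^2$. Hence
$$\frac{\Sigma(s,\delta(s))}{s^2}\ge\frac{(8+13s)^2(1-s^2)-18}{(8+19s)^2}-0.586+0.35s^2\ge0.054-0.3s^2>0.02 .$$
Passing from $\delta(s)$ to $y$ costs $O(\sqrt{s_0}\,s^2)$, and $2\varepsilon y=O(\varepsilon s^2/s_0)$. So each of the two points contributes at least $C+0.01s^2$.

Since $(1+\varepsilon)^2d=n(1+\varepsilon)/2$, we conclude that
\begin{equation}\label{stab}
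E_\omega(X)\ge E_0+0.001\,n_0+0.02\sum_Is_I^2+R,\qquad E_0=n\Big(F(1)+\frac\varepsilon2\Big).
\end{equation}

\medskip\noindent\emph{Step 3: a competitor.}
Let $k=r-d$. Choose $\lfloor k/2\rfloor$ distinct integers $\xi$ with $1\le\xi<r/2$ at random. Let $Z\subset\mathbb Z_r$ consist of the residues $\pm\xi$, together with $0$ if $k$ is odd. The matrix
$$t_{IJ}=\frac1d\sum_{\xi\in\mathbb Z_r\setminus Z}\cos\frac{2\pi\xi(I-J)}r$$
is $r/d$ times a projection of rank $d$. It is therefore the Gram matrix of $r$ unit vectors in $\RR^d$, and $\sum_{I\ne J}t_{IJ}^2=r\varepsilon$.

For $I\ne J$, the number $-d\,t_{IJ}$ is the same sum of cosines taken over $Z$. Each sampled cosine has mean $O(1/r)$. Sampling without replacement does not increase the expectation of a convex function of the sum~\cite[Theorem~4]{H}, so the fourth moment is $O(k^2)$. Hence some choice has $\sum_{I\ne J}t_{IJ}^4=O(\varepsilon^2)$. As $F(t)+F(-t)=t^2/2+O(t^4)$, these vectors and their negatives form a configuration with centroid zero and $E=E_0+O(\varepsilon^2)$.

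\medskip\noindent\emph{Step 4: straightening the pairs.}
Let $X$ minimize $E_\omega(X)+|\sum x_i|^2$. By Step 3 and \eqref{stab}, there are no singles, $\sum s_I^2=O(\varepsilon^2)$ and $R=O(\varepsilon^2)$. In particular all pairs are narrow and $M$ is invertible.

Let $e$ be a unit eigenvector of $M$, with eigenvalue $\nu$. The weights $(e\cdot v)^2/\nu$ sum to one, and the corresponding mean of $(1+\varepsilon-\vartheta_v\nu)^2$ is at most $R$. Since $\vartheta_v\le1/2$, this forces $\nu\ge1$. The vectors $\sqrt2s_Ib_I$ then carry weight $O(\varepsilon^2)$, and therefore $\nu=2+O(\varepsilon)$. It follows that all eigenvalues of $\sum a_Ia_I^T$ are $1+O(\varepsilon)$. Thus for every $I$,
\begin{equation}\label{frame}
\sum_{J\ne I}(a_I\cdot a_J)^2=O(\varepsilon),\qquad\sum_{J\ne I}(b_I\cdot a_J)^2=1+O(\varepsilon).
\end{equation}

All entries between different pairs are now $O(\sqrt\varepsilon)$, so $E_\omega(X)=E(X)$. At these entries $F''=\frac12+O(\sqrt\varepsilon)$. Expand $F$ at $\sigma\tau q_0$ in \eqref{four}. The linear terms sum to $2(F'(q_0)+F'(-q_0))q_3=O(q_0^2s_Is_J)$. With $t=a_I\cdot a_J$ we get
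$$E_{IJ}\ge2\big(F(t)+F(-t)\big)+\big(1-O(\sqrt\varepsilon)\big)(q_1^2+q_2^2)-O\big((s_I^2+s_J^2)t^2\big).$$
Sum this over ordered pairs $I\ne J$, use \eqref{frame}, and add the terms within the pairs. For $X'=\{\pm a_I\}$ the result is
$$E(X)\ge E(X')+\big(2-2(2-\sqrt2)-O(\sqrt\varepsilon)\big)\sum s_I^2 .$$
The coefficient is positive and $X'$ has centroid zero, so every $s_I$ vanishes.

We have shown that $G=G_\omega$, and hence that every maximizer for $G$ is such an $X$. Its sum of distances is
$$2r+\sum_{I\ne J}\big(\sqrt{2+2a_I\cdot a_J}+\sqrt{2-2a_I\cdot a_J}\big).$$
The summand is a strictly concave, decreasing function of $(a_I\cdot a_J)^2$. The inequalities of Jensen and Welch give the bound $W$ and its equality case. The competitor of Step 3 is within $O(\varepsilon^2)$ of $W$.
\end{proof}

The vertices of a regular simplex form an equiangular tight frame, and up to signs it is the only one with $r=d+1$. Taylor's two-graphs~\cite{T} give equiangular tight frames with $r=q^3+1$ and $d=q(q^2-q+1)$ for every odd prime power $q$. Here $\varepsilon=1/q$, so Theorem~\ref{T2} applies to all but finitely many of them.

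For $\omega=2/3$, Lemma~\ref{star} requires $2G/n^2\ge1.391$. This holds when $\varepsilon_0$ is small, because $d\ge1/\varepsilon_0$ and $2G/n^2=\sqrt2-O(1/n)$. Together with \eqref{low} we obtain:

\begin{corollary}\label{C2}
In the range of Theorem~\ref{T2} we have $\rho_d(2r)\le G(d,2r)/(2r^2)$, with equality if an equiangular tight frame exists. For all $d\ge1/\varepsilon_0$, a regular simplex with its antipode is the unique maximizer for $G(d,2d+2)$, and
$$\rho_d(2d+2)=\frac{2+\sqrt{2d(d+1)}+\sqrt{2d(d-1)}}{2(d+1)} .$$
\end{corollary}

We expect that the restrictions on $n$ in the two corollaries come only from the method.

\begin{conjecture}
For all $d\ge2$ and $n\ge2$, we have $\rho_d(n)\le2G(d,n)/n^2$.
\end{conjecture}

\end{document}
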